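\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathrm{E}}

\title{Bayes-optimal predictive densities\\ with exact frequentist calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines how accurate a predictive distribution can be when all
of its quantiles must have exact frequentist coverage under every i.i.d.\ law.
Conformal predictive distributions are calibrated in this sense, but they are
step functions and have infinite Kullback--Leibler risk. We construct exactly
calibrated predictive distributions that have positive densities, and show that
with $n$ observations the price of calibration in Kullback--Leibler risk is
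$\{\kappa+o(1)\}n^{-2/3}$, where $\kappa=\frac{3}{10}(3\pi)^{2/3}$. No
calibrated procedure has a smaller risk at any distribution, even if it was
designed for that distribution. Conversely, an explicit procedure calibrates any
given predictive density at no greater cost, whether or not that density is
correct. This yields asymptotically Bayes-optimal calibrated forecasts in
regular parametric models and many others. The lower bound still holds if
calibration errors of order $1/n$ are allowed, and the trade-off for larger
errors is found up to logarithmic factors. For a $d$-variate response the price
is of order $n^{-2/(d+2)}$.
\end{abstract}

\section{Introduction}

Many decisions that depend on an unobserved response require a probability
distribution for it, and not only a set of likely values. Let
$Z_i=(X_i,Y_i)$, $i=1,\ldots,n+1$, be independent and identically distributed
(i.i.d.)\ with law $P$ on $\mathcal X\times\mathbb R$, and write $(X,Y)$ for
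$Z_{n+1}$. The covariate space $\mathcal X$ is arbitrary and may be a single
point. The model $\mathcal P$ consists of all $P$ under which $Y$ has a
conditional Lebesgue density $p(y|x)$. A \emph{forecast} is a function
$F(y|x)\in[0,1]$ that is nondecreasing in $y$. It may depend measurably on
$Z_1,\ldots,Z_n$ and on an auxiliary random object $\tau$, which is independent
of the data and has a distribution that does not involve $P$. The density
$f(y|x)$ of the forecast is its derivative in $y$, which exists almost
everywhere and integrates to at most one. As is usual for conformal predictive
distributions, the limits of $F$ need not be zero and one.

A forecast should be reliable and it should be accurate. Reliability is
commonly expressed through the probability integral transform $U=F(Y|X)$
\citep{dawid_1984}. We call $F$ \emph{$\epsilon$-calibrated} if
\begin{equation}
 |P(U\le u)-u|\le\epsilon \quad\text{for all $u\in[0,1]$ and all $P\in\mathcal P$},
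 \label{eqn:cal}
\end{equation}
and \emph{calibrated} if this holds with $\epsilon=0$. If $F$ is calibrated
then every set $\{y:u_1<F(y|X)\le u_2\}$ is a prediction region with constant
coverage $u_2-u_1$. Accuracy will be measured by the expected logarithmic score
in excess of its ideal value, which is the Kullback--Leibler risk
\begin{equation}
 R_P(F)=\E\left[\log\frac{p(Y|X)}{f(Y|X)}\right]\in[0,\infty].
 \label{eqn:risk}
\end{equation}
Given a prior distribution $\Pi$ on $\mathcal P$, the Bayes risk
$\int R_P(F)\,\Pi(dP)$ is minimized by the posterior predictive distribution
\citep{aitchison_1975}. This forecast is generally not calibrated.

For a single prediction region, \citet{hoff_2023} showed how to reconcile the
two aims. Among regions with a given constant coverage, the one of smallest
prior expected volume is the conformal region whose score is the posterior
predictive density; see also \citet{tibshirani_2026}. Hoff calls such a
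procedure ``frequentist and Bayesian'', or FAB. The corresponding problem for a
whole distribution is to minimize the risk (\ref{eqn:risk}) subject to
(\ref{eqn:cal}). It is a distribution-free form of the principle of maximizing
sharpness subject to calibration \citep{gneiting_2007}. It also asks, in the
spirit of \citet{burnaev_vovk_2014}, how much a Bayesian whose model is correct
must pay for a guarantee that holds when it is not.

Existing methods meet one of the two aims. Conformal predictive distributions
\citep{vovk_2019,vovk_2020} are calibrated, but they are step functions and so
have infinite risk. Linear interpolation \citep{kuleshov_2018} produces a
density with a calibration error of $1/(n+1)$ \citep{marx_2022}, but its risk
does not tend to zero (Example \ref{ex:linear} below). Kernel smoothing improves
the logarithmic score \citep{dheur_2023}, and \citet{tudor_2026} obtain
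densities by quantile matching and kernel smoothing while bounding the departure
from calibration. These methods are not exactly calibrated. We know of no
earlier calibrated forecast with finite risk, and of no earlier lower bound on
the risk of calibrated forecasts.

The main result of this article solves the constrained problem to first order.
Let
\[
 \kappa=\tfrac{3}{10}(3\pi)^{2/3}\approx1.339 .
\]
Every calibrated forecast $F$ satisfies
\begin{equation}
 R_P(F)\ge\{\kappa-o(1)\}\,n^{-2/3}\quad\text{for every }P\in\mathcal P.
 \label{eqn:mainlower}
\end{equation}
For every fixed conditional distribution $G$ with a positive density there is
an explicit calibrated forecast $F^G$ with
\begin{equation}
 R_P(F^G)\le R_P(G)+\{\kappa+o(1)\}\,n^{-2/3}\quad\text{for every }P\in\mathcal P.
 \label{eqn:mainupper}
\end{equation}
The $o(1)$ terms do not depend on $P$, $F$ or $G$. The lower bound is not a
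minimax statement. It holds at each $P$, and so it cannot be avoided by any
amount of prior information. Calibration thus has a nonparametric price even in
a parametric problem, where the unconstrained risk is of order $1/n$, and this
price is the same for all models and all covariate spaces.

Section 2 constructs calibrated densities and gives a finite-sample inequality
that every calibrated forecast obeys. Section 3 contains (\ref{eqn:mainlower})
and (\ref{eqn:mainupper}), their consequences for the Bayes risk, and the
trade-off between risk and the tolerance $\epsilon$. Section 4 treats linear
regression, smooth densities and multivariate responses, and Section 5 discusses
limitations. All proofs are collected in the appendix.

\section{Calibrated densities via sufficiency}

\subsection{Review of conformal calibration}

Let $S(x,y)$ be a fixed measurable score that is nondecreasing in $y$, and let
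$S_i=S(Z_i)$. Given the unordered values $S_1,\ldots,S_{n+1}$, the score
$S_{n+1}$ is equally likely to be any of them. Conditioning on a sufficient
statistic in this way is the method of \citet{faulkenberry_1973}. If there are
no ties and $\tau$ is uniform on $[0,1]$, it shows that
\begin{equation}
 F(y|x)=\frac{\tau+\#\{i\le n:S_i<S(x,y)\}}{n+1}
 \label{eqn:cpd}
\end{equation}
has a uniform probability integral transform \citep{vovk_2020}. The density of
(\ref{eqn:cpd}) is zero almost everywhere, and interpolation only partly
repairs this.

\begin{example}
\label{ex:linear}
Let $S$ be the true conditional distribution function, so that the $S_i$ are
uniform, and interpolate linearly between the values $j/(n+1)$ at their order
statistics. On a spacing of length $T$ we have $p/f=(n+1)T$, and $T$ has the
beta$(1,n)$ distribution. The risk is therefore
\[
 (n+1)\,\E[T\log\{(n+1)T\}]=\log(n+1)+1-\sum_{j=1}^{n+1}\frac1j\;\longrightarrow\;0.4227\ldots
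\]
Recalibrating a perfect forecast in this way costs a constant, however large
the sample.
\end{example}

The forecast (\ref{eqn:cpd}) leaves some probability at $\pm\infty$, and every
calibrated forecast must do so. Suppose that $F(-\infty|x)$ is always zero, and
contaminate $P$ with probability $1/(n+1)$ by a copy of itself shifted far to
the left. With probability at least $1/\{e(n+1)\}$ only $Z_{n+1}$ is shifted,
and then $U$ is close to zero, contradicting uniformity. The risk charges for
the missing probability, whose expectation is at most $R_P(F)$.

\subsection{Constructing calibrated densities}

The steps of (\ref{eqn:cpd}) can be smoothed with no loss of calibration,
provided that the smoothed function is also shifted by a random draw from the
smoothing kernel. Let $K$ be a continuous distribution function, let
$\xi\sim K$ be independent of the data, and define
\begin{equation}
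 F(y|x)=\frac{1}{n+1}\left\{K(\xi)+\sum_{i=1}^nK\big(S(x,y)+\xi-S_i\big)\right\}.
 \label{eqn:jitter}
\end{equation}

\begin{theorem}
\label{thm:exact}
If $Z_1,\ldots,Z_{n+1}$ are exchangeable, then $U=F(Y|X)$ is uniform on
$[0,1]$ for the forecast (\ref{eqn:jitter}). If in addition $K'$ is positive and
continuous, and $S$ is strictly increasing and locally absolutely continuous in
$y$, then $F$ is strictly increasing and absolutely continuous with density
\begin{equation}
 f(y|x)=\frac{\partial S(x,y)}{\partial y}\,\frac1{n+1}\sum_{i=1}^nK'\big(S(x,y)+\xi-S_i\big).
 \label{eqn:jitterdens}
\end{equation}
\end{theorem}

The forecast (\ref{eqn:cpd}) is the limit of (\ref{eqn:jitter}) as the scale of
$K$ goes to zero. Without the terms in $\xi$, (\ref{eqn:jitter}) is essentially
the kernel recalibration of \citet{dheur_2023}. The device of making a kernel
method exact by sampling from its kernel was used by \citet{hore_barber_2025},
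for the different purpose of localizing in the covariates.

\subsection{Constraints implied by calibration}

The random shift in (\ref{eqn:jitter}) makes the forecast less accurate as an
estimate of the distribution function. We now show that every calibrated
density must make a similar sacrifice. Let $F_P(y|x)$ be the true conditional
distribution function, $V_i=F_P(Y_i|X_i)$ and $V=V_{n+1}$. The $V_i$ are
i.i.d.\ uniform.

If $F$ is calibrated then $U$ is ancillary. The theorem of \citet{basu_1955}
then suggests that $U$ is independent of the unordered sample, and hence of a
randomly chosen member of it. This is the only consequence of calibration that
we need, and it has a short direct proof.

\begin{lemma}
\label{lem:basu}
If $F$ is calibrated, then under every $P\in\mathcal P$ the pairs $(V_i,U)$ have
densities $\rho_i$ on the unit square that satisfy
$\rho_1+\cdots+\rho_{n+1}=n+1$ almost everywhere.
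\end{lemma}

A good forecast has $U$ close to $V$, so that $\rho_{n+1}$ is concentrated near
the diagonal. By the lemma this must be offset by dependence between $U$ and the
training data. But the mutual information between $U$ and the training data is
a lower bound on the risk. To state the resulting inequality, let
\[
 D_P(F)=\E[(U-V)^2]=\E\int\{F(y|X)-F_P(y|X)\}^2\,p(y|X)\,dy
\]
be the Cram\'er--von Mises risk.

\begin{theorem}
\label{thm:uncertainty}
For every $n$, every calibrated forecast $F$ and every $P\in\mathcal P$,
\begin{equation}
 \{2(n+1)R_P(F)+1\}\sqrt{D_P(F)}\ \ge\ \frac{3}{5\sqrt5},
 \qquad D_P(F)\le\frac{R_P(F)}2 .
 \label{eqn:uncertainty}
\end{equation}
\end{theorem}

A calibrated forecast therefore cannot be very accurate both as a distribution
function and as a density. If it has the root-$n$ accuracy of the empirical
distribution function, its risk is at least of order $n^{-1/2}$. Together the
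two inequalities show that the risk is always at least of order $n^{-2/3}$.
The result is a quantitative relative of the fact that a density has no unbiased
estimator \citep{rosenblatt_1956}.

\section{Bayes-optimal calibrated forecasts}

\subsection{The smallest attainable risk}

The sharp form of the lower bound holds for approximately calibrated forecasts
as well. In particular it covers all methods, randomized or not, that have the
usual conformal error of order $1/n$.

\begin{theorem}
\label{thm:lower}
Let $\epsilon_n=o\{n^{-2/3}(\log n)^{-1/2}\}$. Then
\[
 \liminf_{n\to\infty}\ n^{2/3}\inf_{P\in\mathcal P}\ \inf_F\ R_P(F)\ \ge\ \kappa,
\]
where the inner infimum is over all $\epsilon_n$-calibrated forecasts.
\end{theorem}

We describe informally where the constant comes from. Suppose that near the
$u$th quantile the error $U-V$ has standard deviation $\sigma(u)$. Distorting
the distribution function by this much costs about $\frac12\int\sigma'(u)^2du$.
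The dependence forced by Lemma \ref{lem:basu} costs about
$3(10\sqrt5\,n)^{-1}\int du/\sigma(u)$ at best, with the minimum attained when
the error has the density of \citet{epanechnikov_1969},
\[
 k(t)=\tfrac34(1-t^2)_+,\qquad \textstyle\int t^2k(t)\,dt=\frac15,\qquad\int k(t)^2dt=\frac35 .
\]
Subject to $\sigma(0)=\sigma(1)=0$, the sum of the two costs is minimized by a
cycloid, and its minimum is $\kappa n^{-2/3}$. The proof shows that these two
costs add for an arbitrary forecast, whatever the source of its errors.

\subsection{Expressions for optimal forecasts}

Let $G(y|x)$ be a conditional distribution function with a positive density
$g(y|x)$. It may be obtained from prior information, or from data other than
$Z_1,\ldots,Z_{n+1}$. The forecast $F^G$ is constructed as follows:
\begin{enumerate}
\item Let $S(x,y)\in(0,2\pi)$ be the solution of $S-\sin S=2\pi\,G(y|x)$.
\item Let $h=(3\pi/n)^{1/3}$ and $k_h(t)=k(t/h)/h$, and let $K$ have the density
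\begin{equation}
 K'(t)=\left(1-\frac1n\right)k_h(t)+\frac1{2n}e^{-|t|}.
 \label{eqn:noise}
\end{equation}
\item Draw $\xi\sim K$ and define $F^G$ by (\ref{eqn:jitter}).
\end{enumerate}
The second term in (\ref{eqn:noise}) only serves to keep the density positive.
If $G$ is correct, the score in Step 1 has the density
\[
 r(s)=\frac{1-\cos s}{2\pi},\qquad 0<s<2\pi .
\]
This is the density of least Fisher information on an interval
\citep{huber_1974,bickel_1981}, and so it is the one whose entropy is least
affected by a small random shift.

\begin{theorem}
\label{thm:upper}
The forecast $F^G$ is calibrated for every $n$. There is a sequence
$\delta_n\to0$ such that, for all $G$ as above and all $P\in\mathcal P$,
\[
 R_P(F^G)\le R_P(G)+(\kappa+\delta_n)\,n^{-2/3}.
\]
\end{theorem}

Nothing is assumed about the relation between $G$ and $P$, and no smoothness is
required of either. Mixing the true conditional density with an arbitrarily
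small amount of a positive density gives a $G$ with arbitrarily small risk. By
Theorems \ref{thm:lower} and \ref{thm:upper}, the smallest risk of a calibrated
forecast is therefore asymptotic to $\kappa n^{-2/3}$ at every $P\in\mathcal P$.

Now let $\Pi$ be a prior distribution on $\mathcal P$. Let $B_n$ be the Bayes
risk of the posterior predictive distribution based on $n$ observations, and let
$C_n$ be the infimum of the Bayes risk over calibrated forecasts. A FAB forecast
is obtained by taking $G$ to be the posterior predictive distribution given the
first $m$ observations, and applying Steps 1--3 to the other $n-m$.

\begin{corollary}
\label{cor:bayes}
For every prior distribution and every $0\le m<n$,
\[
 \max\big[B_n,\ \{\kappa-o(1)\}n^{-2/3}\big]\ \le\ C_n\ \le\ B_m+(\kappa+\delta_{n-m})(n-m)^{-2/3},
\]
where $o(1)$ does not depend on the prior. If $n^{2/3}B_n\to0$ then
$n^{2/3}C_n\to\kappa$. If $n^{2/3}B_n\to\infty$ and $B_n$ is regularly varying,
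then $C_n/B_n\to1$.
\end{corollary}

Calibration is thus asymptotically free in problems that are harder than the
rate $n^{-2/3}$, and it determines the leading term of the risk in all easier
ones. In the easier problems the optimality is also pointwise. If the base
forecast has risk $O(m^{-t})$ at $P$ for some $t>2/3$, then with
$m=\lceil n/\log n\rceil$ the FAB forecast attains the bound of Theorem
\ref{thm:lower} at $P$. A single forecast is then asymptotically best at all
such $P$ at once.

\subsection{Optimal forecasts for a given tolerance}

The price falls once the tolerance $\epsilon$ exceeds $n^{-2/3}$.

\begin{theorem}
\label{thm:tolerance}
There are constants $c,C>0$ and $n_0$ with the following property. If $n\ge n_0$,
$n^{-2/3}\le\epsilon\le n^{-1/2}/\log n$, and $P\in\mathcal P$ has a positive
conditional density, then
\[
 \frac{c}{(n\epsilon)^2\log n}\ \le\ \inf_F R_P(F)\ \le\ \frac{C\log n}{(n\epsilon)^2},
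\]
where the infimum is over all $\epsilon$-calibrated forecasts.
\end{theorem}

For $\epsilon=n^{-t}$ the smallest risk is therefore asymptotic to
$\kappa n^{-2/3}$ if $t>2/3$, and is $n^{-2(1-t)}$ up to logarithmic factors if
$1/2<t\le2/3$. A nearly parametric risk requires calibration errors nearly as
large as $n^{-1/2}$. The forecast used for the upper bound is not randomized,
but it is built around $P$. Its role is to show that the lower bound cannot be
improved by a power of $n$.

\section{Examples}

\subsection{Linear regression}

Fix the distribution of $X\in\mathbb R^p$. Let
$Y|X\sim N(\theta^\top X,\sigma^2)$ with $\sigma^2$ known, and let
$\theta\sim N_p(0,s^2\sigma^2I)$. The Bayes risks $B_0,B_1,\ldots$ are
nonincreasing, and $B_0+\cdots+B_m$ is the mutual information between $\theta$
and $m+1$ observations. Hence
\[
 B_m\le\frac{\E\log\det\big(I+s^2\sum_{i=1}^{m+1}X_iX_i^\top\big)}{2(m+1)}
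 \le\frac{p}{2(m+1)}\log\left(1+\frac{(m+1)s^2\E\lVert X\rVert^2}{p}\right).
\]
Suppose that $p=o(n^{1/3}/\log n)$ and that $s^2\E\lVert X\rVert^2$ grows at
most polynomially in $n$. Then $B_m=o(n^{-2/3})$ for some $m=o(n)$, and the FAB
forecast has Bayes risk $\{\kappa+o(1)\}n^{-2/3}$. No calibrated forecast does
better to first order. The FAB forecast remains exactly calibrated if the
regression is nonlinear or the errors are non-normal or heteroscedastic. The
calibration is marginal over the covariates, as it is for conformal regions.

\subsection{Smooth densities}

Suppose there are no covariates, and consider a H\"older ball of smoothness $s$
of densities on $[0,1]$ that are uniformly bounded away from zero. The minimax
Kullback--Leibler risk is of order $n^{-2s/(2s+1)}$ \citep{yang_barron_1999}. We
may use a minimax estimator as the base forecast, after mixing it with a
positive density to which we give weight $1/n$. Theorems \ref{thm:lower} and
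\ref{thm:upper} then show that the minimax rate among calibrated forecasts is
unchanged if $s\le1$. For every $s>1$ the minimax risk among calibrated
forecasts is $\{\kappa+o(1)\}n^{-2/3}$. A calibrated forecast cannot benefit
from more than one derivative.

\subsection{Multivariate responses}

Now let $Y=(Y^1,\ldots,Y^d)$, and let $\mathcal P$ be the set of laws under
which $Y$ has a conditional Lebesgue density on $\mathbb R^d$. A forecast is a
list $F_1,\ldots,F_d$, in which $F_j$ forecasts $Y^j$ from
$(X,Y^1,\ldots,Y^{j-1})$ and the training data. Its density $f$ is the product
of the $d$ conditional densities, and its risk is again (\ref{eqn:risk}). It is
calibrated if its transform
$U=\{F_j(Y^j|X,Y^1,\ldots,Y^{j-1})\}_{j\le d}$ \citep{rosenblatt_1952} is
uniform on $[0,1]^d$ under every $P\in\mathcal P$.

\begin{theorem}
\label{thm:multi}
For each $d$ there are constants $c,C>0$ such that the following hold for all
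large $n$.
\begin{enumerate}
\item Every calibrated forecast satisfies $R_P(F)\ge c\,n^{-2/(d+2)}$ for every
$P\in\mathcal P$.
\item For every conditional distribution $G$ with a positive density, there is a
calibrated forecast with $R_P(F)\le R_P(G)+C\,n^{-2/(d+2)}$ for every
$P\in\mathcal P$.
\end{enumerate}
\end{theorem}

Joint calibration therefore suffers from the curse of dimensionality in the
response, even when the forecaster has guessed the distribution exactly. The
dimension of the covariates does not enter.

\section{Discussion}

A Bayesian predictive density can be given an exact frequentist guarantee at all
levels at once, and the cost of doing so is $\kappa n^{-2/3}$ to first order.
The results also delimit the value of indirect information in the
multipopulation problems considered by \citet{hoff_2023}. Data from other
populations may be included in $\tau$, and may be used to fit $G$. If the
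forecast for a population with sample size $n$ must be calibrated for that
population, then such data can at best reduce its risk to
$\{\kappa+o(1)\}n^{-2/3}$. They achieve this whenever they yield a base forecast
with risk $o(n^{-2/3})$.

The optimal forecast is randomized, and its distribution function has errors of
order $n^{-1/3}$. Theorem \ref{thm:uncertainty} shows that errors of this size
occur in every calibrated forecast whose risk is of the optimal order. A user
who is mainly interested in quantiles may reasonably prefer (\ref{eqn:cpd}), or
a smaller bandwidth in (\ref{eqn:jitter}).

Several questions remain. Theorems \ref{thm:exact} and \ref{thm:uncertainty}
hold for every $n$, but the constant $\kappa$ is asymptotic, and we have not
tried to optimize the remainder terms. We do not know the logarithmic factor in
Theorem \ref{thm:tolerance}, the sharp constant in Theorem \ref{thm:multi} for
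$d\ge2$, or the limit of $n^{2/3}C_n$ when $B_n$ is itself of order $n^{-2/3}$.
It would also be useful to have an optimal FAB forecast that does not split the
sample.

\appendix

\section*{Proofs}

Throughout, $c$ and $C$ are positive constants that may change from line to
line. Neither they nor the $O(\cdot)$ and $o(\cdot)$ terms depend on $P$, $F$ or
$G$. We write $R=R_P(F)$, $D=D_P(F)$ and $\ell(x)=x\log x-x+1\ge0$. Let
$\omega=(Z_1,\ldots,Z_n,\tau,X)$, and let $\nu_\omega$ be the conditional
distribution of $U$ given $\omega$. Integrals with respect to $u$ or $v$ are
over $[0,1]$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Given the unordered values $S_1,\ldots,S_{n+1}$, the variable $W=S_{n+1}+\xi$
has the continuous distribution function
$T(w)=(n+1)^{-1}\sum_{i=1}^{n+1}K(w-S_i)$. Since $W-S_{n+1}=\xi$, we have
$U=T(W)$, which is uniform. The term $K(\xi)$ in (\ref{eqn:jitter}) does not
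depend on $y$, so the second statement follows from the chain rule.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basu}]
Let $A$ and $B$ be Borel subsets of $[0,1]$ with Lebesgue measures $|A|$ and
$|B|$, and let $b=1_A-|A|$. For $|t|\le1$ the law with density
$1+t\,b(F_P(y|x))$ relative to $P$ belongs to $\mathcal P$. Calibration under
this law gives
\[
 \E\Big[1_B(U)\prod_{i=1}^{n+1}\{1+t\,b(V_i)\}\Big]=|B| .
\]
The coefficient of $t$ must vanish, so
$\sum_iP(V_i\in A,U\in B)=(n+1)|A||B|$. The laws of the pairs $(V_i,U)$
therefore sum to $n+1$ times Lebesgue measure.
\end{proof}

The next lemma holds for any forecast, calibrated or not.

\begin{lemma}
\label{lem:var}
Suppose that $R<\infty$.
\begin{enumerate}
\item[(a)] For every bounded measurable function $\phi(u,\omega)$,
\[
 R\ge\E\phi(U,\omega)-\E\int\{e^{\phi(u,\omega)}-1\}\,du .
\]
\item[(b)] Almost surely $\nu_\omega$ has a density $q_\omega$, and
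$\E\int q_\omega\log q_\omega\,du\le R$.
\item[(c)] Almost surely $V=\nu_\omega[0,U]$. Moreover
$\E\int|q_\omega-1|\,du\le\sqrt{2R}$ and $D\le R/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\omega$. The set of $y$ for which $F(y|X)$ lies in a given interval of
length $t$ is itself an interval, and $f$ integrates to at most $t$ over it. So
the image of the measure $f(y|X)\,dy$ under $F(\cdot|X)$ is at most Lebesgue
measure. By the inequality $\log x\ge1-1/x$,
\[
 \E\Big[\log\frac{p(Y|X)}{f(Y|X)}-\phi(U,\omega)\,\Big|\,\omega\Big]
 \ge1-\int e^{\phi(F(y|X),\omega)}f(y|X)\,dy\ge1-\int e^{\phi(u,\omega)}du .
\]
Averaging over $\omega$ gives (a). Maximizing over $\phi$ for fixed $\omega$
gives (b), by the variational formula for relative entropy.

Let $Y'$ be a conditionally independent copy of $Y$ given $\omega$. Since
$\nu_\omega$ has no atoms, the events $\{F(Y'|X)\le F(Y|X)\}$ and $\{Y'\le Y\}$
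agree up to a null set. Hence $\nu_\omega[0,U]=V$. Pinsker's inequality now
gives
$|U-V|\le\frac12\int|q_\omega-1|\le(\frac12\int q_\omega\log q_\omega)^{1/2}$,
and the rest of (c) follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncertainty}]
Lemma \ref{lem:basu} implies that $D>0$, so we may assume that $R<\infty$. The
second inequality is Lemma \ref{lem:var}(c). Since $U$ is uniform, Lemma
\ref{lem:var}(b) says that the mutual information $I(U;\omega)$ is at most $R$.
The variables $V_1,\ldots,V_n$ are independent functions of $\omega$, so
\[
 R\ge I(U;V_1,\ldots,V_n)\ge\sum_{i=1}^nI(U;V_i)=\sum_{i=1}^n\iint\ell(\rho_i)
 \ge n\iint\ell\Big(1+\frac{1-\rho}{n}\Big),
\]
where $\rho=\rho_{n+1}$. The last step uses the convexity of $\ell$ and Lemma
\ref{lem:basu}. On $(0,1+1/n]$ we have $\ell''\ge n/(n+1)$, and so
$\ell(x)\ge n(x-1)^2/\{2(n+1)\}$ there. This gives
\begin{equation}
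 2(n+1)R+1\ge\iint\rho^2 .
 \label{eqn:chisq}
\end{equation}
Let $b=\sqrt{5D}$ and $\psi(v,u)=k((v-u)/b)/b$. Then
\[
 \iint\rho^2\ge2\iint\rho\psi-\iint\psi^2\ge\frac{3}{2b}\Big(1-\frac D{b^2}\Big)-\frac3{5b}=\frac3{5b}.
 \qedhere
\]
\end{proof}

For Theorems \ref{thm:lower} and \ref{thm:tolerance} we need a version of Lemma
\ref{lem:basu} that tolerates calibration errors. Fix a continuously
differentiable function $\chi:[0,1]\to[0,1]$ that vanishes near $0$ and $1$, and
a positive continuously differentiable function $\beta$ on $(0,1)$. For $h>0$
define
\begin{equation}
 \psi(v,u)=\frac{\chi(u)}{h\beta(u)}\,k\Big(\frac{v-u}{h\beta(u)}\Big),\qquad
 \phi_2(u)=\chi(u)-\frac1n\sum_{i=1}^n\psi(V_i,u).
 \label{eqn:psi}
\end{equation}
If $h$ is small enough then $\int\psi(v,u)\,dv=\chi(u)$ for all $u$. In that
case
\begin{equation}
 \phi_2\le1,\qquad\E\phi_2(u)=0,\qquad
 \E\int\phi_2^2\,du\le\frac{3}{5nh}\int\frac{\chi^2}{\beta}\,du .
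 \label{eqn:moments}
\end{equation}

\begin{lemma}
\label{lem:approx}
There are constants $h_0$ and $C$, depending only on $\chi$ and $\beta$, with
the following property. If $n\ge2$, $\lceil\log_2n\rceil/n\le h\le h_0$, and $F$
is $\epsilon$-calibrated with $\epsilon\ge1/n$, then
\[
 n\,\E\phi_2(U)\ge\E\psi(V,U)-1-C\epsilon\,h^{-3/2}\sqrt{n\log n}.
\]
\end{lemma}

\begin{proof}
Let $N=n+1$ and $m=\lceil\log_2n\rceil$. Fix $u$ and let $\eta=1(U\le u)-u$. We
first show that if $b$ is a function with $\int b\,dv=0$,
$\int b^2dv\le\sigma^2$ and $\sup|b|\le\sigma\sqrt{N/m}$, then
\begin{equation}
 \Big|\E\Big[\eta\sum_{i=1}^Nb(V_i)\Big]\Big|\le8\epsilon\sigma\sqrt{Nm}.
 \label{eqn:bernstein}
\end{equation}
Consider the polynomial
\[
 A(t)=\E\Big[\eta\prod_{i=1}^N\Big\{1+\frac{t\,b(V_i)}{\sigma\sqrt N}\Big\}\Big]=\sum_ja_jt^j .
\]
For $|t|\le t_0=\sqrt m/4$ the product is the likelihood ratio of an i.i.d.\
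sample from a member of $\mathcal P$, and so $|A(t)|\le\epsilon$. Products of
the $b(V_i)$ over distinct sets of indices are orthogonal, and $|\eta|\le1$. By
the Cauchy--Schwarz inequality, $a_j^2\le\binom Nj N^{-j}\le1/j!$. For $j>m$ it
follows that $|a_j|t_0^j\le(\sqrt e/4)^j\le2^{-j}$. The part of $A$ of degree at
most $m$ is therefore bounded by $\epsilon+2^{-m}\le2\epsilon$ on $[-t_0,t_0]$.
Bernstein's inequality states that a polynomial of degree at most $m$ that is
bounded by one on $[-1,1]$ has derivative at most $m$ in absolute value at zero.
Hence $|a_1|\le2\epsilon m/t_0=8\epsilon\sqrt m$, which is
(\ref{eqn:bernstein}).

Now let $T(u)=\sum_{i=1}^N\{\psi(V_i,u)-\chi(u)\}$, so that
$n\phi_2(U)=\psi(V,U)-\chi(U)-T(U)$. The function $T$ is Lipschitz, with
$T(1)=0$ and $T'(u)=\sum_ib_u(V_i)$ almost everywhere, where
$b_u(v)=\partial_u\psi(v,u)-\chi'(u)$ has integral zero in $v$. Therefore
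\[
 \E T(U)=-\int\E\Big[\{1(U\le u)-u\}\sum_{i=1}^Nb_u(V_i)\Big]\,du .
\]
We have $|\partial_u\psi|\le Ch^{-2}$, and $\partial_u\psi$ vanishes unless
$|v-u|\le Ch$. So for a suitable $C$ and $\sigma=Ch^{-3/2}$ we have
$\int b_u^2\,dv\le\sigma^2$ and $\sup|b_u|\le\sigma h^{-1/2}\le\sigma\sqrt{N/m}$.
The lemma follows from (\ref{eqn:bernstein}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $h=n^{-1/3}$. We may assume that $\epsilon_n\ge1/n$, and that $R\le2h^2$
since $\kappa<2$. By Lemma \ref{lem:var}(c),
\begin{equation}
 \E\int|q_\omega-1|\,du\le2h .
 \label{eqn:tv}
\end{equation}

\emph{Step 1: a Hardy inequality.} Let $a=\{3/(8\pi^2)\}^{1/3}$, and define
$\beta$ by
\[
 \beta(u)=a(1-\cos t),\qquad u=\frac{t-\sin t}{2\pi},\qquad0\le t\le2\pi .
\]
Then $\beta(0)=\beta(1)=0$. Differentiating twice gives
$\beta''=-4\pi^2a^3/\beta^2=-3/(2\beta^2)$, and a change of variables gives
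$\int du/\beta=1/a=20\kappa/9$. If $b$ is Lipschitz with $b(0)=b(1)=0$, then
almost everywhere
\[
 (b')^2-\Big(\frac{b^2\beta'}{\beta}\Big)'=\Big(b'-\frac{b\beta'}{\beta}\Big)^2+\frac{3b^2}{2\beta^3}.
\]
Since $\beta$ is concave, $|\beta'/\beta|\le1/\min(u,1-u)$. The boundary terms
therefore vanish on integration, and
\begin{equation}
 \frac12\int(b')^2\,du\ge\int\frac{3b^2}{4\beta^3}\,du .
 \label{eqn:hardy}
\end{equation}

\emph{Step 2: the test function.} Fix $\chi$ as above, an integer $m$, and a
number $M$ with $M^2/(2m)\ge\sup\{3\chi/(4\beta)\}$. In this proof the
$O(\cdot)$ and $o(\cdot)$ terms may depend on $\chi$, $m$ and $M$. Divide
$[0,1]$ into intervals $I_1,\ldots,I_m$ of equal length. Let
$s_j=\{m\nu_\omega(I_j)-1\}/h$, and let $\bar s_j$ be $s_j$ truncated to
$[-M,M]$. Define $\phi_1(u)=h\bar s_j$ for $u\in I_j$, and define $\phi_2$ by
(\ref{eqn:psi}). We apply Lemma \ref{lem:var}(a) to $\phi=\phi_1+\phi_2$.

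For large $n$ we have $\phi\le2$, and so
$e^\phi-1\le\phi+\phi^2/2+C|\phi|^3$. The variable $\phi_2(u)$ is a centered
average of $n$ independent terms, and
$\E\phi_2(u)^4=O\{(nh)^{-2}+(nh)^{-3}\}=O(h^4)$. Hence
$\E\int|\phi|^3du=O(h^3)$. Also $\int\psi(v,u)\,du=O(1)$ uniformly in $v$, so
$\int_{I_j}\phi_2\,du$ is a centered average of bounded independent terms. It
follows that
\[
 \Big|\E\int\phi_1\phi_2\,du\Big|\le Mh\sum_{j=1}^m\E\Big|\int_{I_j}\phi_2\,du\Big|=O(hn^{-1/2})=o(h^2).
\]
Therefore
\begin{equation}
 R\ge\E\Big[\phi_1(U)-\int\Big(\phi_1+\frac{\phi_1^2}2\Big)du\Big]
   +\E\Big[\phi_2(U)-\int\frac{\phi_2^2}2\,du\Big]-o(h^2).
 \label{eqn:split}
\end{equation}

\emph{Step 3: the two terms.} Conditioning on $\omega$ shows that the first term
of (\ref{eqn:split}) is
\[
 \frac{h^2}m\,\E\sum_{j=1}^m\Big(\bar s_js_j-\frac{\bar s_j^2}2\Big)\ge h^2\,\E\Gamma,
 \qquad\text{where }\ \Gamma=\frac1{2m}\sum_{j=1}^m\bar s_j^2 .
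\]
For the second term, define
\[
 \Delta(u)=\frac{\nu_\omega[0,u]-u}h,\qquad
 H(u,z)=\frac{3\chi(u)}{4\beta(u)}\min\Big\{\frac{z^2}{\beta(u)^2},1\Big\}.
\]
By Lemma \ref{lem:var}(c), $V-U=h\Delta(U)$, and so
$h\psi(V,U)=3\chi(U)/\{4\beta(U)\}-H(U,\Delta(U))$. This is a bounded function
of $(U,\omega)$. By (\ref{eqn:tv}), replacing $\nu_\omega$ by the uniform
distribution changes its expectation by $O(h)$. The error term in Lemma
\ref{lem:approx}, after division by $n$, is
$O(1/n+\epsilon_n\sqrt{\log n})=o(h^2)$. Using (\ref{eqn:moments}),
$\chi^2\le\chi$ and $1/(nh)=h^2$, we obtain
\begin{equation}
 \frac R{h^2}\ge\Big(\frac34-\frac3{10}\Big)\int\frac\chi\beta\,du
  +\E\Big[\Gamma-\int H(u,\Delta(u))\,du\Big]-o(1).
 \label{eqn:combined}
\end{equation}

\emph{Step 4: the remaining expectation.} Let $\bar\Delta$ interpolate $\Delta$
linearly between the endpoints of the intervals $I_j$. It vanishes at $0$ and
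$1$ and has slope $s_j$ on $I_j$. We claim that
$\int H(u,\bar\Delta(u))\,du\le\Gamma$. If some $|s_j|$ exceeds $M$, then
$\Gamma\ge M^2/(2m)\ge\sup H$. Otherwise $\Gamma=\frac12\int(\bar\Delta')^2du$,
and the claim follows from (\ref{eqn:hardy}).

On $I_j$ we have $|\Delta-\bar\Delta|\le(2/h)\int_{I_j}|q_\omega-1|\,du$, so
(\ref{eqn:tv}) gives $\E\int|\Delta-\bar\Delta|\,du\le4/m$. The function $H$ is
Lipschitz in $z$, with a constant $C_\chi$ that depends only on $\chi$. The
expectation in (\ref{eqn:combined}) is therefore at least $-4C_\chi/m$. Letting
$n\to\infty$, then $m\to\infty$, and then $\chi\uparrow1$ gives the lower bound
$(9/20)\int du/\beta=\kappa$.
\end{proof}

The upper bounds use two elementary lemmas.

\begin{lemma}
\label{lem:logavg}
Let $\hat a$ be the average of $n$ i.i.d.\ variables with values in $[0,M]$,
mean $a>0$ and second moment $a_2$. Let $0<\gamma\le M$ and
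$Q=a\,\E\log\{a/(\hat a+\gamma)\}$. For $0<\theta<1$,
\begin{equation}
 Q\le\frac{a_2}{2(1-\theta)^2na}+a\log(M/\gamma)\,e^{-\theta^2na/(2M)} .
 \label{eqn:Qsharp}
\end{equation}
In particular,
\begin{equation}
 Q\le\frac{2M}n+a\log(M/\gamma)\,e^{-na/(8M)}\le\{2+3\log(M/\gamma)\}\frac Mn .
 \label{eqn:Qcrude}
\end{equation}
\end{lemma}

\begin{proof}
Let $x=\hat a/a$. Then
\[
 \log\frac a{\hat a+\gamma}\le1-x+\frac{(x-1)^2}{2(1-\theta)^2}+1(x<1-\theta)\log(M/\gamma).
\]
For $x\ge1-\theta$ this follows from Taylor's theorem for $-\log x$, and for
$x<1-\theta$ it follows from $a\le M$. Taking expectations and using the
Chernoff bound $\Pr(x<1-\theta)\le e^{-\theta^2na/(2M)}$ gives
(\ref{eqn:Qsharp}). For (\ref{eqn:Qcrude}), take $\theta=1/2$ and use
$a_2\le Ma$ and $te^{-t}\le1/e$.
\end{proof}

\begin{lemma}
\label{lem:major}
Extend $r(s)=(1-\cos s)/(2\pi)$ to the real line, and let $\zeta$ have density
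$k$. The inequality
\begin{equation}
 \log r(s)\le\E\log\{r(s+h\zeta)+ch^2\}
 \label{eqn:major}
\end{equation}
holds for all $s$ if $c=1$. It holds with $c=(1+\delta)/(20\pi)$ if
$0<\delta\le1$, $r(s)\ge\delta^2/2$ and $0<h\le\delta^2/2$.
\end{lemma}

\begin{proof}
Let $r_c=r+ch^2$. Since $r'(s)^2=r(s)(1+\cos s)/(2\pi)$ and
$r''(s)=\cos s/(2\pi)$, we have $(\log r_c)''\ge-1/(2\pi r_c)$. Also
$\sqrt{r_c}$ is Lipschitz with constant $1/(2\sqrt\pi)<1/3$. Let $r_*$ be the
minimum of $r_c$ on $[s-h,s+h]$. By Taylor's theorem and the concavity of the
logarithm,
\[
 \E\log r_c(s+h\zeta)\ge\log r_c(s)-\frac{h^2}{20\pi r_*},\qquad
 \log r(s)\le\log r_c(s)-\frac{ch^2}{r_c(s)} .
\]
It is therefore enough that $20\pi c\,r_*\ge r_c(s)$. If $c=1$ then
$\sqrt{r_c(s)}\ge h$, so $r_*/r_c(s)\ge4/9$. In the second case
$r_*/r_c(s)\ge(1-\delta/4)^2\ge1/(1+\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
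Calibration follows from Theorem \ref{thm:exact}. We bound
$\E\log\{g(Y|X)/f(Y|X)\}$, making no assumption about the distribution of
$S=S(X,Y)$ on $(0,2\pi)$.

\emph{Step 1: reduction.} Let $W=S+\xi$ and
$\hat r(w)=n^{-1}\sum_{i\le n}K'(w-S_i)$. Since $\partial S/\partial y=g/r(S)$,
equation (\ref{eqn:jitterdens}) gives
\[
 \log\frac{g(Y|X)}{f(Y|X)}=\log r(S)-\log\hat r(W)+\log(1+1/n).
\]
We always have $r\le1$ and $\hat r(W)\ge e^{-|\xi|-2\pi}/(2n)$. So $\delta_n$
can be taken to be finite for each $n$, and it is enough to consider large $n$.
With probability $1/n$, $\xi$ is drawn from the Laplace component of
(\ref{eqn:noise}), and this case contributes at most $O(n^{-1}\log n)$. From now
on let $\xi=h\zeta$, so that $W$ lies in $J=[-h,2\pi+h]$. On $J$ we have
$\hat r\ge(1-1/n)(\hat a+\gamma)$, where
\[
 \hat a(w)=\frac1n\sum_{i=1}^nk_h(w-S_i),\qquad\gamma=\frac{e^{-8}}{2n}.
\]
It remains to show that $A=\E[\log r(S)-\log\{\hat a(W)+\gamma\}]$ is at most
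$\{\kappa+o(1)\}n^{-2/3}$.

\emph{Step 2: the cost of the shift.} Let $\delta=(\log n)^{-2}$ and
$B=\{w\in J:r(w)<\delta^2\}$, a set of length $O(\delta)$. Define
\[
 \bar r(w)=r(w)+h^2\Big\{\frac{1+\delta}{20\pi}+1_B(w)\Big\},
 \qquad\text{so that}\quad\int_J\bar r=1+\{1+o(1)\}\frac{h^2}{10}.
\]
If $r(s)<\delta^2/2$ then $s+h\zeta\in B$, and the first case of Lemma
\ref{lem:major} applies. Otherwise the second case applies. So
$\log r(s)\le\E\log\bar r(s+h\zeta)$ for all $s\in(0,2\pi)$.

The variable $W$ is independent of $\hat a$, and has the density
$a(w)=\E k_h(w-S)=\E\hat a(w)$. Let $Q(w)$ be the quantity in Lemma
\ref{lem:logavg} for $\hat a(w)$, with $M=3/(4h)$, and put $Q(w)=0$ if $a(w)=0$.
Let $\Lambda=\bar r\,\ell(a/\bar r)\ge0$. Since
$a\log(\bar r/a)=\bar r-a-\Lambda$,
\begin{equation}
 A\le\int_Ja(w)\,\E\log\frac{\bar r(w)}{\hat a(w)+\gamma}\,dw
  =\int_J\bar r-1+\int_J(Q-\Lambda).
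 \label{eqn:Adecomp}
\end{equation}

\emph{Step 3: the cost of estimation.} Define
\[
 a_2(w)=\E k_h(w-S)^2,\qquad\Xi=a_2-\frac{3a}{5h},\qquad\lambda=\frac1{\max(r,\delta^2)} .
\]
Then $|\Xi|\le a/h$, and $Q\le C\log n/(nh)$ by (\ref{eqn:Qcrude}). We claim
that, for large $n$ and all $w\in J$,
\begin{equation}
 Q-\Lambda\le\frac1{2n}\Big(\frac3{5h}+\lambda\Xi\Big)+\frac C{nh}(\delta+1_B\log n).
 \label{eqn:pointwise}
\end{equation}

Suppose first that $|a/\bar r-1|>\delta$. For $|x-1|>\delta$ we have
$\ell(x)\ge(\sqrt x-1)^2\ge\delta^2(1+x)/18$, and so
$\Lambda\ge\delta^2a/18+\delta^2\bar r/18$. The first of these terms is at least
$a/(2nh\delta^2)\ge\lambda|\Xi|/(2n)$. Outside $B$, the second is at least
$\delta^4/18\ge Q$. On $B$, $Q$ is covered by the last term of
(\ref{eqn:pointwise}).

Now suppose that $|a/\bar r-1|\le\delta$. On $B$ we have $\lambda a\le4$, so
both $Q$ and $\lambda|\Xi|/(2n)$ are covered by the last term of
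(\ref{eqn:pointwise}). Outside $B$ we have $\delta^2/2\le a\le1$ and
$\lambda a=1+O(\delta)$. Apply (\ref{eqn:Qsharp}) with $\theta=\delta$. The
exponential term is smaller than any power of $1/n$, and so
$Q\le a_2/(2na)+O\{\delta/(nh)\}$. Finally,
\[
 \frac{a_2}a=\frac3{5h}+\lambda\Xi+\frac\Xi a(1-\lambda a)=\frac3{5h}+\lambda\Xi+O(\delta/h).
\]
This proves (\ref{eqn:pointwise}).

For each $s\in(0,2\pi)$, the function
$w\mapsto k_h(w-s)^2-3k_h(w-s)/(5h)$ is supported on $[s-h,s+h]\subset J$. It
has integral zero and absolute integral at most $2/h$. Since $\lambda$ is
Lipschitz with constant $\delta^{-4}$, it follows that
$|\int_J\lambda\Xi|\le2\delta^{-4}=o(1/h)$. Integrating (\ref{eqn:pointwise})
and using $\delta\log n\to0$ gives
$\int_J(Q-\Lambda)\le\{1+o(1)\}3\pi/(5nh)$. Since $3\pi/(nh)=h^2$, equation
(\ref{eqn:Adecomp}) yields
\[
 A\le\{1+o(1)\}\Big(\frac{h^2}{10}+\frac{h^2}5\Big)=\{\kappa+o(1)\}\,n^{-2/3}.
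 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bayes}]
The lower bound follows from the optimality of the posterior predictive
distribution and Theorem \ref{thm:lower}. For the upper bound, apply Theorem
\ref{thm:upper} conditionally on the first $m$ observations. If the posterior
predictive density is not positive, first mix it with a positive density of
weight $t$. This raises its risk by at most $-\log(1-t)$, and $t$ is arbitrary.

If $n^{2/3}B_n\to0$, take $m=\lceil tn\rceil$ for a fixed $t\in(0,1)$. Then
$\limsup n^{2/3}C_n\le\kappa(1-t)^{-2/3}$, and we let $t\downarrow0$. In the
regularly varying case the same choice gives
$\limsup C_n/B_n\le\lim B_{\lceil tn\rceil}/B_n$, and we let $t\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tolerance}]
For the lower bound, take $\beta=1$ in (\ref{eqn:psi}), and fix $\chi$ with
$\int\chi\ge1/2$. Let $h=C_1n\epsilon^2\log n$, where $C_1$ is a large constant.
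Then $C_1n^{-1/3}\log n\le h\le C_1/\log n$, so Lemma \ref{lem:approx} applies
for large $n$. We may assume that $nhR\le1$. Lemma \ref{lem:var}(c) then gives
$D/h^2=o(1)$ and $\E\chi(U)=\int\chi+o(1)$. Apply Lemma \ref{lem:var}(a) with
$\phi=\phi_2$, using $e^x-1\le x+x^2$ for $x\le1$. By (\ref{eqn:moments}) and
Lemma \ref{lem:approx},
\[
 nhR\ge\frac34\Big\{\E\chi(U)-\frac D{h^2}\Big\}-\frac35\int\chi^2-h-\frac C{\sqrt{C_1}}
 \ge\frac3{40}-\frac C{\sqrt{C_1}}-o(1).
\]
For $C_1$ and $n$ large enough this is at least $1/40$.

For the upper bound, let $m=\lceil48\log n/(n\epsilon^2)\rceil$, which is
$O(n^{1/3}\log n)$. Let $H_n$ be the empirical distribution function of the
scores $F_P(Y_i|X_i)$, $i\le n$. Let $L$ interpolate $H_n$ linearly between the
points $j/m$. Put $H=L$ if $\sup|L-H_n|\le\epsilon/4$, and $H=H_n$ otherwise.
The forecast is
\[
 F(y|x)=(1-1/n)H(v)+v/n,\qquad v=F_P(y|x).
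\]
Since $F_P$ is strictly increasing in $y$, the scores have no atoms under any
member of $\mathcal P$. The value of $H_n$ at the last score is therefore
uniform on $\{0,1/n,\ldots,1\}$, and it is within $\epsilon/4+1/n$ of $U$. The
calibration error is at most $\epsilon/4+2/n\le\epsilon$.

Under $P$ the scores are uniform. Let $N_j$ be the number in the $j$th bin, so
that $\Pr(N_j>2n/m)\le e^{-n/(3m)}$. The Dvoretzky--Kiefer--Wolfowitz inequality
\citep{massart_1990} states that the empirical distribution function of $N$
uniform variables deviates from the identity by more than $t$ with probability
at most $2e^{-2Nt^2}$. Applying it within each bin, conditionally on $N_j$,
gives
\[
 \Pr(\sup|L-H_n|>\epsilon/4)\le m\big(e^{-n/(3m)}+2e^{-nm\epsilon^2/16}\big)=O(n^{-2}).
\]
On this event $f/p\ge1/n$, and off it $f/p\ge(1-1/n)\{L'(V)+1/n\}$. Since
$L'\le m$, it follows that $R\le-\E\log\{L'(V)+1/n\}+O(1/n)$. The first
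inequality in (\ref{eqn:Qcrude}), with $a=1$, $M=m$ and $\gamma=1/n$, now gives
$R=O(m/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
For the lower bound, assume that $R<\infty$. Let $V_i$ be the Rosenblatt
transform of $Y_i$ under $P$, which is uniform on the cube and independent of
$X_i$. Integrating out $y^d,y^{d-1},\ldots,y^1$ in turn shows that the image of
$f(y|X)\,dy$ under the transform of the forecast is at most Lebesgue measure.
Hence Lemma \ref{lem:var}(a) and (b), Lemma \ref{lem:basu} and
(\ref{eqn:chisq}) hold on the cube with the same proofs. The risk is the sum of
the risks of $F_1,\ldots,F_d$. Applying Lemma \ref{lem:var}(c) to each
coordinate, with the preceding coordinates added to $\omega$, gives
$D=\E\lVert U-V\rVert^2\le R/2$. The set $\{(v,u):\lVert u-v\rVert^2\le2D\}$ has
probability at least $1/2$ and volume at most $(8D)^{d/2}$. By the
Cauchy--Schwarz inequality,
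\[
 2(n+1)R+1\ge\iint\rho^2\ge\tfrac14(8D)^{-d/2}\ge\tfrac14(4R)^{-d/2},
\]
which implies the first statement.

For the upper bound, let $h=n^{-1/(d+2)}$, and let $\xi^1,\ldots,\xi^d$ be
i.i.d.\ with density (\ref{eqn:noise}). Define $S^j$ by $S^j-\sin S^j=2\pi G_j$,
where $G_j$ is the $j$th conditional distribution function of $G$. Put
$W=S(x,y)+\xi$ and
\[
 b_{ij}=\prod_{l\le j}K'(W^l-S_i^l),\qquad
 \hat r_j=\frac1n\sum_{i=1}^nb_{ij},\qquad c_j=\prod_{l\le j}K'(\xi^l),
\]
where empty products equal one. The forecast is
\[
 F_j=\frac{c_{j-1}K(\xi^j)+\sum_{i=1}^nb_{i,j-1}K(W^j-S_i^j)}{c_{j-1}+n\hat r_{j-1}} .
\]
This depends on $y$ only through $y^1,\ldots,y^j$, and is increasing in $y^j$.
At $(x,y)=(X,Y)$, the vector $(F_1,\ldots,F_d)$ is the Rosenblatt transform of
$W$ under its conditional distribution given the unordered scores
$S_1,\ldots,S_{n+1}$. So the forecast is calibrated. Differentiating and
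multiplying the conditional densities gives
\begin{equation}
 \log\frac gf=\sum_{j=1}^d\log r(S^j)-\log\hat r_d+\sum_{j=0}^{d-1}\log\Big(1+\frac{c_j}{n\hat r_j}\Big).
 \label{eqn:multi}
\end{equation}

As in the proof of Theorem \ref{thm:upper}, the event that some $\xi^l$ is drawn
from the Laplace component contributes at most $O(n^{-1}\log n)$. Outside this
event $W\in J^d$, and for $j\ge1$ we have
$\hat r_j\ge(1-1/n)^d(\hat a_j+\gamma)$. Here $\gamma=\{e^{-8}/(2n)\}^d$, and
$\hat a_j$ is the average of the $n$ products $\prod_{l\le j}k_h(W^l-S_i^l)$,
each of which is at most $h^{-j}$. Its conditional mean given $W$ is the density
$a_j$ of $(W^1,\ldots,W^j)$. Since $c_j\le h^{-j}$, the Chernoff bound for the
event $\hat a_j<a_j/2$ gives, for $1\le j<d$,
\[
 \E\log\Big(1+\frac{c_j}{n\hat r_j}\Big)
 \le C\int_{J^j}\Big\{\frac1{nh^j}+a_j(\log n)\,e^{-nh^ja_j/8}\Big\}
 \le\frac{C\log n}{nh^j}=O(h^3\log n).
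\]
The term with $j=0$ is $\log(1+1/n)$.

For the first two terms of (\ref{eqn:multi}), let
$\bar r(w)=\prod_l\{r(w^l)+h^2\}$, whose integral over $J^d$ is $1+O(h^2)$. By
Lemma \ref{lem:major}, the bound (\ref{eqn:Adecomp}) holds on $J^d$ with $a=a_d$
and $M=h^{-d}=nh^2$. By (\ref{eqn:Qcrude}),
\[
 Q\le2h^2+Ca(\log n)\,e^{-a/(8h^2)}\le Ch^2\log n .
\]
Where $a\ge h$, the middle expression is $O(h^2)$. Where $a<h$ and
$\bar r\ge2h$, we have $\Lambda\ge2h\,\ell(1/2)\ge Q$ for large $n$. The
remaining points lie in $\{\bar r<2h\}$, which has volume $O(h^{1/(2d)})$
because some factor of $\bar r$ is less than $(2h)^{1/d}$ there. Hence
$\int(Q-\Lambda)\le Ch^2$, and the expectation of (\ref{eqn:multi}) is at most
$Ch^2=Cn^{-2/(d+2)}$.
\end{proof}

\end{document}
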